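\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{thm:closed}{Theorem~\ref{thm:closed}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\MM}{\mathfrak{M}}

\title{Profinite rigidity of geometric limits via cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's theorem that a geometric limit of profinitely rigid finite-volume hyperbolic 3-manifolds is profinitely rigid. The original proof rests on Xu's correspondence of Dehn fillings, which in turn rests on Liu's regularity theorem. We replace both by one cup product computation on the boundary of a finite cover. We also give a short proof of Huang's hyperbolicity criterion for bubble-drilled manifolds.
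\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The profinite completion $\widehat G$ of a finitely generated group $G$ records the finite quotients of $G$. For a 3-manifold group, one asks whether these quotients determine the manifold. Write $\MM$ for the class of compact, connected, orientable 3-manifolds with no sphere in the boundary. We call $M\in\MM$ \emph{profinitely rigid} if every $N\in\MM$ with $\widehat{\pi_1N}\cong\widehat{\pi_1M}$ is homeomorphic to $M$. A \emph{hyperbolic manifold} will mean a member of $\MM$ whose interior has a complete hyperbolic metric of finite volume. Its boundary tori are its \emph{cusps}.

Wilton and Zalesskii \cite{WZ17a,WZ17b,WZ19} showed that the profinite completion recognizes hyperbolic manifolds and their cusp subgroups. Liu \cite{Liu23} showed that it determines a hyperbolic manifold up to finitely many choices. The subject of this paper is the following theorem of Huang \cite{Hua25}.

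\begin{thm:closed}
In the space of finite-volume hyperbolic 3-manifolds with the geometric topology, the profinitely rigid manifolds form a closed subset.
\end{thm:closed}

The difficulty lies in one point. An isomorphism $\widehat{\pi_1M}\cong\widehat{\pi_1N}$ acts on each cusp by a matrix in $\mathrm{GL}_2(\Zh)$, and such a matrix need not take slopes to slopes. Huang obtains this point from Xu's theorem that the Dehn fillings of $M$ and $N$ correspond \cite[Theorem A]{Xu24b}. That theorem follows from the peripheral regularity proved in \cite{Xu24a}. Peripheral regularity follows from Liu's $\Zh^\times$-regularity theorem \cite{Liu23}, which is proved using twisted Alexander polynomials and the Thurston norm cones of finite covers. Xu \cite{Xu25} and Hanany \cite{Han26} have since sharpened Liu's theorem. Recent preprints of Xu \cite{Xu26} and Hou \cite{Hou26} give much longer arguments for the much stronger statement that all hyperbolic manifolds are profinitely rigid.

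We use none of these regularity or rigidity results, and prove directly that slopes go to slopes (Proposition~\ref{prop:slopes}). Let $\gamma$ be a long slope on a cusp of $M$. Some finite cover of $M$ has an integral cohomology class that is nonzero over this cusp, kills the lifts of $\gamma$, and vanishes over the other cusps. On the matching cover of $N$ this becomes a class with coefficients in $\Zh$. If $\gamma$ did not go to a slope, two additive maps $\Zh\to\Q$ would turn it into two rational classes whose cup product is nonzero on the boundary. This is impossible, since the boundary is null-homologous. A few more lines recover Xu's theorem itself (Corollary~\ref{cor:xu}).

Apart from standard facts, the results we quote are collected in Section~\ref{sec:pre}. They are the theorem of Wilton and Zalesskii, hyperbolic Dehn filling, and the theory of virtually special groups. The earlier proof depends on the same three inputs, the third through the first.

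Several ingredients have precedents. The statement of Proposition~\ref{prop:slopes} is due to Xu; our contribution is its proof. The vanishing of cup products on the boundary is the classical fact behind ``half lives, half dies''. Liu \cite{Liu23} also applies additive maps to profinite coefficients. Przytycki and Wise \cite{PW18} use special quotients to prescribe boundary slopes, much as in Lemma~\ref{lem:class}. The final comparison of thick parts is Huang's.

Huang applies Theorem~\ref{thm:closed} to surface bundles with curves drilled out of their fibers, and gives a criterion for such a manifold to be hyperbolic. We prove both results (Theorems~\ref{thm:bubble} and~\ref{thm:hyp}). For the criterion we cut along fibers, as Wang, Wu and Zhou \cite{WWZ98} do in a closely related setting, and argue in the dual tree. This avoids the analysis of the sphere at infinity in \cite{Hua25}. Mj and Nag \cite{MN23} treat drilled curves that are pairwise non-homotopic.

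\subsection*{Organization of the paper}
Section~\ref{sec:pre} states the results we quote. Section~\ref{sec:limit} contains the whole proof of Theorem~\ref{thm:closed}. Section~\ref{sec:bubble} treats bubble-drilled manifolds and is not needed for that proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Profinite completion}

Isomorphisms between finitely generated profinite groups are continuous \cite{NS07}. A 3-manifold group is residually finite, and we regard it as a dense subgroup of its completion. For a hyperbolic manifold, the closure of a cusp subgroup $P$ is $\widehat P\cong\Zh^2$, because abelian subgroups are separable \cite{Ham01}.

\begin{theorem}[Wilton--Zalesskii]\label{thm:WZ}
Let $M$ be a hyperbolic manifold with cusp subgroups $P_1,\dots,P_k$. Let $N\in\MM$, and let $\Phi\colon\widehat{\pi_1M}\to\widehat{\pi_1N}$ be an isomorphism. Then $N$ is a hyperbolic manifold with $k$ cusps, and its cusp subgroups $Q_1,\dots,Q_k$ can be numbered so that $\Phi(\widehat P_i)$ is conjugate to $\widehat Q_i$ for each $i$.
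\end{theorem}

See \cite{WZ17a,WZ17b}, \cite[Proposition 3.1]{WZ19} and \cite[Theorems 4.18 and 4.20]{Rei18}.

\subsection{Dehn fillings}

A \emph{slope} on a cusp is a primitive element of its fundamental group, up to inversion. A \emph{filling vector} $\boldsymbol\gamma$ chooses a slope on each of some of the cusps, and $M_{\boldsymbol\gamma}$ is the resulting Dehn filling. A statement holds for \emph{long} fillings if it holds whenever $\boldsymbol\gamma$ avoids some finite set of slopes. We write $\boldsymbol\gamma_n\to\infty$ if each slope occurs in only finitely many $\boldsymbol\gamma_n$.

\begin{theorem}[Thurston, J{\o}rgensen]\label{thm:fill}
Let $M$ be a hyperbolic manifold.
\begin{enumerate}[label=(\arabic*)]
\item Long fillings of $M$ are hyperbolic, and the cores of the attached solid tori are isotopic to closed geodesics.
\item Fix any sufficiently small $\epsilon>0$. Then the $\epsilon$-thick part of every long filling of $M$ is homeomorphic to $M$.
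\item Hyperbolic manifolds $M_n$ converge geometrically to $M$ if and only if there are vectors $\boldsymbol\gamma_n\to\infty$ with $M_n\cong M_{\boldsymbol\gamma_n}$ for all large $n$.
\end{enumerate}
\end{theorem}

See \cite[Chapter 5]{Thu80}, \cite[Chapter E]{BP92} and \cite[Theorem 2.1]{Lac19}. The geometric topology is a quotient of the metrizable Chabauty topology on torsion-free lattices, so closedness can be tested on sequences.

\subsection{Special quotients}

\begin{theorem}[Agol, Wise, Osin]\label{thm:special}
Let $G$ be the fundamental group of a hyperbolic manifold, possibly closed, and let $\kappa\in G$ be loxodromic. Let $G_n$ be the quotient of $G$ obtained by killing the $n$-th powers of all parabolic elements. For some $n\geq1$, the group $G_n$ is virtually special and $\kappa$ has infinite order in $G_n$.
\end{theorem}

Indeed, $G$ is virtually compact special by \cite{Ago13,Wis21}; see also \cite[Theorem A]{GM21}. The special quotient theorem says that every sufficiently deep filling of $G$ along finite-index subgroups of its cusp groups is virtually special \cite[Theorem 15.6]{Wis21}, \cite[Theorem 2]{Ein19}. This applies to $G_n$ for all sufficiently divisible $n$. The maximal cyclic subgroup containing $\kappa$ may be added to the peripheral structure of $G$ \cite{Osi06}. Filling it along the trivial subgroup, we see from \cite[Theorem 1.1]{Osi07} that it embeds in $G_n$ for all large $n$.

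A virtually special group is virtually RFRS \cite{HW08,Ago08}. This means that it has a chain of finite-index subgroups $H_0\geq H_1\geq\cdots$ with trivial intersection, such that $H_{j+1}$ contains the kernel of the map from $H_j$ to its rational abelianization.

\section{Profinite rigidity and geometric convergence}\label{sec:limit}

Let $M$ be a hyperbolic manifold, with $\Gamma=\pi_1M$ and cusp subgroups $P_1,\dots,P_k$.

\subsection{A cohomology class attached to a slope}

\begin{lemma}\label{lem:class}
The following holds for all but finitely many slopes $\gamma\in P_1$. Let $\xi\colon P_1\to\Z$ be a surjection with kernel $\langle\gamma\rangle$. Then there are a normal subgroup $\Gamma'\lhd\Gamma$ of finite index $e$, a homomorphism $\psi\colon\Gamma'\to\Z$, and a function $c\colon\Gamma/\Gamma'\to\Z$ with $c(1)\neq0$, such that for all $g\in\Gamma$,
\begin{equation}\label{eq:class}
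\psi(gx^eg^{-1})=
\begin{cases}
c(g)\,\xi(x) & \text{if } x\in P_1,\\
0 & \text{if } x\in P_i,\ i\geq2.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fill the first cusp along $\gamma$. Excluding finitely many $\gamma$, the result is hyperbolic and the core $\kappa$ is loxodromic, by Theorem~\ref{thm:fill}(1). Theorem~\ref{thm:special} then gives a virtually special quotient $\bar\Gamma$ of $\Gamma$ in which $\gamma$ dies, $P_2,\dots,P_k$ have finite image, and the image of $P_1$ is the infinite cyclic group $\langle\kappa\rangle$.

Take an RFRS chain $(H_j)$ in $\bar\Gamma$. A nontrivial power of $\kappa$ lies in $H_j\setminus H_{j+1}$ for some $j$, so some homomorphism $H_j\to\Z$ is nonzero on this power. Let $\Gamma'$ be the preimage of the normal core of $H_j$, and let $\psi$ be the pullback of this homomorphism.

For fixed $g$, the map $x\mapsto\psi(gx^eg^{-1})$ is a homomorphism $P_i\to\Z$ that depends only on the coset $\Gamma'g$. It kills every element whose image in $\bar\Gamma$ has finite order. So it is zero for $i\geq2$, and it is an integer multiple $c(g)\xi$ for $i=1$. Finally $c(1)\neq0$ by the choice of $\psi$.
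\end{proof}

\subsection{Slopes go to slopes}

Let $N$, $\Phi$ and $Q_i$ be as in Theorem~\ref{thm:WZ}, and put $\Delta=\pi_1N$. For each $i$, compose $\Phi$ with an inner automorphism to obtain an isomorphism $\Phi_i\colon\widehat P_i\to\widehat Q_i$.

\begin{proposition}\label{prop:slopes}
For all but finitely many slopes $\gamma\in P_i$, there are a slope $\gamma^*\in Q_i$ and a unit $\mu\in\Zh^\times$ with $\Phi_i(\gamma)=(\gamma^*)^{\mu}$.
\end{proposition}

\begin{proof}
We may assume that $i=1$ and that $\Phi$ restricts to $\Phi_1$. Use $\Phi$ to regard $\Gamma$ and $\Delta$ as dense subgroups of one profinite group $\Pi$. Then $\widehat Q_1=\widehat P_1$, and each $Q_j$ is conjugate in $\Pi$ into $\widehat P_j$.

Take $\gamma,\xi,\Gamma',e,\psi,c$ as in Lemma~\ref{lem:class}, and let $\Pi'$ be the closure of $\Gamma'$. The maps extend continuously to
\[
\xi\colon\widehat P_1\to\Zh,\qquad \psi\colon\Pi'\to\Zh,\qquad c\colon\Pi/\Pi'=\Gamma/\Gamma'\to\Z .
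\]
By continuity, \eqref{eq:class} holds for all $g\in\Pi$ and all $x$ in the closed cusp subgroups. Note that $c$ still takes values in $\Z$.

Let $N'\to N$ be the finite cover with group $\Delta'=\Delta\cap\Pi'$. View $\psi|_{\Delta'}$ as a class in $H^1(N';\Zh)$, and $\xi|_{Q_1}$ as a class in $H^1(T;\Zh)$, where $T$ is the first cusp of $N$. A boundary torus $S$ of $N'$ over the $j$-th cusp has group $\Delta'\cap dQ_jd^{-1}$ for some $d\in\Delta$. By \eqref{eq:class}, $\psi|_S=0$ if $j\geq2$. If $j=1$ and $p_S\colon S\to T$ is the covering map, then
\[
e\,\psi|_S=c_S\,p_S^*\xi,\qquad\text{where } c_S=c(d)\in\Z .
\]
Taking $d=1$ shows that some $c_S$ is nonzero.

Orient $N'$ and all boundary tori using an orientation of $N$, so that each $p_S$ has positive degree. Let $m,l$ be an oriented basis of $Q_1$. We claim that $\xi(m)$ and $\xi(l)$ are linearly dependent over $\Z$. If not, then since $\Q$ is divisible there are additive maps $\lambda,\lambda'\colon\Zh\to\Q$ with
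\[
\lambda\xi(m)=\lambda'\xi(l)=1,\qquad \lambda\xi(l)=\lambda'\xi(m)=0 .
\]
Thus $\langle\lambda\xi\smile\lambda'\xi,[T]\rangle=1$. The homomorphisms $u=e\lambda\psi$ and $v=e\lambda'\psi$ on $\Delta'$ are classes in $H^1(N';\Q)$; this needs no continuity of $\lambda$ or $\lambda'$. Since $[\partial N']=0$ in $H_2(N')$,
\[
0=\langle u\smile v,[\partial N']\rangle=\sum_{S\text{ over }T}c_S^2\,\deg p_S>0 .
\]
This contradiction proves the claim.

As $\Zh$ is torsion-free, $\xi$ therefore kills a primitive element $\gamma^*\in Q_1$. The kernel of $\xi$ on $\widehat P_1$ is the closure of $\langle\gamma\rangle$, so $\gamma^*=\gamma^\nu$ with $\nu\in\Zh$. A primitive element of $Q_1$ is not a $p$-th power in $\widehat Q_1$ for any prime $p$. Hence $\nu$ is a unit, and we take $\mu=\nu^{-1}$.
\end{proof}

Distinct slopes have nonzero determinant, so they generate distinct closed subgroups of $\Zh^2$. Hence $\gamma\mapsto\gamma^*$ is well defined and injective.

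\subsection{Rigidity of a geometric limit}

\begin{theorem}\label{thm:closed}
In the space of finite-volume hyperbolic 3-manifolds with the geometric topology, the profinitely rigid manifolds form a closed subset.
\end{theorem}

\begin{proof}
Let $M$ be a geometric limit of profinitely rigid hyperbolic manifolds. By Theorem~\ref{thm:fill}(3), we may write these as $M_{\boldsymbol\gamma_n}$ with $\boldsymbol\gamma_n\to\infty$. If $M$ is closed, they all equal $M$ and we are done.

Otherwise, let $N\in\MM$ have $\widehat{\pi_1N}\cong\widehat{\pi_1M}$. It is hyperbolic by Theorem~\ref{thm:WZ}. For large $n$, Proposition~\ref{prop:slopes} applies to every slope in $\boldsymbol\gamma_n$ and gives a filling vector $\boldsymbol\gamma_n^*$ for $N$. Since $\gamma\mapsto\gamma^*$ is injective, $\boldsymbol\gamma_n^*\to\infty$.

The completed group of a filling is the quotient of the completed group of the manifold by the closed normal subgroup that the filling slopes generate. The isomorphism $\Phi$ matches these subgroups for $\boldsymbol\gamma_n$ and $\boldsymbol\gamma_n^*$. So $M_{\boldsymbol\gamma_n}$ and $N_{\boldsymbol\gamma_n^*}$ have isomorphic completed groups, and they are homeomorphic because the first is profinitely rigid. By Mostow--Prasad rigidity they are isometric.

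Now fix a small $\epsilon$ and take $n$ large. By Theorem~\ref{thm:fill}(2), the $\epsilon$-thick part of this manifold is homeomorphic both to $M$ and to $N$.
\end{proof}

The proof did not need the exceptional slopes in Proposition~\ref{prop:slopes}, but they are easily included. This recovers the correspondence of fillings in \cite[Theorem A]{Xu24b}.

\begin{corollary}\label{cor:xu}
Each $\Phi_i$ is the product of a unit of $\Zh$ and an isomorphism $P_i\to Q_i$. Consequently there is a homeomorphism $h\colon\partial M\to\partial N$ such that $\widehat{\pi_1M_{\boldsymbol\gamma}}\cong\widehat{\pi_1N_{h(\boldsymbol\gamma)}}$ for every filling vector $\boldsymbol\gamma$.
\end{corollary}

\begin{proof}
Write the cusp groups additively. Choose a basis $\gamma_1,\gamma_2$ of $P_i$ such that Proposition~\ref{prop:slopes} applies to $\gamma_1$, $\gamma_2$ and $\gamma_3=\gamma_1+\gamma_2$, say $\Phi_i(\gamma_j)=\mu_j\gamma_j^*$. The only integers in $\Zh^\times$ are $\pm1$. Since $\gamma_1^*,\gamma_2^*$ generate $\widehat Q_i$, they form a basis of $Q_i$. Write $\gamma_3^*=r\gamma_1^*+s\gamma_2^*$ with $r,s\in\Z$. Then $\mu_1=r\mu_3$ and $\mu_2=s\mu_3$, so $r,s\in\{\pm1\}$. Thus $\mu_3^{-1}\Phi_i$ restricts to an isomorphism $P_i\to Q_i$. Let $h$ realize these isomorphisms, and compare the fillings as in the preceding proof.
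\end{proof}

\section{Bubble-drilled manifolds}\label{sec:bubble}

Let $M\in\MM$ fiber over the circle with connected fiber $\Sigma$. Following \cite{Hua25}, a \emph{bubble} is a simple closed curve on a fiber that is essential, meaning neither null-homotopic nor peripheral. Choose finitely many bubbles, at least one, on distinct fibers. The \emph{bubble-drilled manifold} $E$ is obtained from $M$ by removing open tubes around them.

\subsection{Profinite rigidity}

\begin{theorem}\label{thm:bubble}
Suppose that $E$ is hyperbolic and that every hyperbolic $\Sigma$-bundle over the circle is profinitely rigid. Then $E$ is profinitely rigid.
\end{theorem}

\begin{proof}
On the $i$-th tube, let $m_i$ be the meridian and $l_i$ the longitude lying in the fiber. Filling along $m_i+nl_i$ amounts to cutting $M$ along that fiber and regluing by an $n$-fold Dehn twist. Doing this on all tubes gives a $\Sigma$-bundle $E_n$. By Theorem~\ref{thm:fill}, the $E_n$ are hyperbolic for large $n$ and converge geometrically to $E$. Apply Theorem~\ref{thm:closed}.
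\end{proof}

\subsection{The hyperbolicity criterion}

List the lifts of the bubbles to the infinite cyclic cover $\Sigma\times\R$ in order of height, as $\alpha_h\times\{t_h\}$ for $h\in\Z$.

\begin{definition}[\cite{Hua25}]
The bubbles are \emph{flow-acoannular} if, whenever $j<j'$ and $\alpha_j$ is isotopic to $\alpha_{j'}$, some $\alpha_h$ with $j<h<j'$ has positive geometric intersection number with $\alpha_j$.
\end{definition}

\begin{theorem}\label{thm:hyp}
If $M$ is hyperbolic and the bubbles are flow-acoannular, then $E$ is hyperbolic.
\end{theorem}

\begin{proof}
We use Thurston's hyperbolization theorem \cite{Thu82}: an irreducible manifold in $\MM$ with nonempty toral boundary is hyperbolic if its group is not virtually abelian and every $\Z^2$ subgroup is peripheral. A ball in $M$ cannot contain a bubble, so $E$ is irreducible. The group $\pi_1E$ contains $\pi_1\Sigma$, so it is not virtually abelian. It remains to show that a subgroup $A\cong\Z^2$ preserves a boundary component of the universal cover $\widetilde E$.

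Let $F\subset E$ be what remains of the fibers that carry bubbles. Its components have negative Euler characteristic and are $\pi_1$-injective, and they cut $E$ into copies of $\Sigma\times I$. So $\pi_1E$ acts on a tree whose vertices are the lifts of these blocks and whose edges are the lifts of the components of $F$. The map $\widetilde E\to\widetilde\Sigma\times\R$ gives each edge a \emph{level} $h\in\Z$, and it identifies each vertex stabilizer with $\pi_1\Sigma$. The edges at a vertex have two consecutive levels. Those of level $h$ correspond to the regions into which the lifts of $\alpha_h$ cut $\widetilde\Sigma$.

A nontrivial element $a\in\pi_1\Sigma$ preserves at most one lift of $\alpha_h$. This gives the second of the following two facts; the first is immediate.
\begin{enumerate}[label=(\roman*)]
\item If $a$ preserves a region of level $h$, then $a$ can be homotoped off $\alpha_h$.
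\item If $a$ preserves two such regions, then they are the two sides of an $a$-invariant lift of $\alpha_h$, and $a$ is freely homotopic to a power of $\alpha_h$.
\end{enumerate}

Since $\pi_1\Sigma$ contains no $\Z^2$, the group $A$ fixes no vertex. It therefore acts by translations on a line $\Lambda$ in the tree. Choose $b\in A$ translating $\Lambda$ nontrivially and $a\in A\setminus\{1\}$ fixing it pointwise. Each edge of $\Lambda$, viewed as a surface in $\widetilde E$, has at most one $a$-invariant boundary line, and $A$ permutes these lines. It suffices to show that such lines exist and all lie in one component of $\partial\widetilde E$. Call a vertex of $\Lambda$ a \emph{turn} if its two edges in $\Lambda$ have the same level.

Suppose there is no turn. Then the level is strictly monotone along $\Lambda$, so $b$ has nonzero image in $\pi_1S^1$. Hence $a$ and $b$ generate a $\Z^2$ in $\pi_1M$. As $M$ is hyperbolic, $a$ is peripheral and preserves a component $\ell$ of $\partial\widetilde\Sigma$. By (ii), the only region of each level that $a$ preserves is the one containing $\ell$. The strips $\ell\times I$ in the blocks along $\Lambda$ thus join up to form the required boundary component.

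Suppose there is a turn. Its translates under $b$ give infinitely many turns in both directions. Take two consecutive turns, of levels $j\leq j'$. Between them $\Lambda$ passes monotonically through all the levels from $j$ to $j'$. By (ii), $\alpha_j$ and $\alpha_{j'}$ are isotopic. By (i), $\alpha_j$ has zero intersection number with $\alpha_h$ for $j<h<j'$. Flow-acoannularity forces $j=j'$, so the two turns are adjacent. Thus every vertex of $\Lambda$ is a turn. By (ii), the two edges at a turn have $a$-invariant boundary lines, joined in $\partial\widetilde E$ by half of a lifted tube. So all these lines lie in one boundary component.
\end{proof}

\end{document}
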